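\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amssymb,amsmath,dsfont}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rk}{Remark}

\begin{document}
\title[A short proof of the explicit formula for prime ideal races]
{A short proof of the explicit formula for prime ideal races with several competitors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailleul and Hayani expressed the logarithmic density of a race between any
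number of conjugacy classes, in a Galois extension of $\Q$, as a Gaussian
integral with an error term that is uniform in the extension. Their argument
uses a multidimensional Berry--Esseen inequality and combinatorial estimates
for mixed partial derivatives.

We prove this explicit formula, under the same hypotheses, by comparing the
Rubinstein--Sarnak product of Bessel functions with a Gaussian at all
frequencies at once. No smoothing, truncation or derivative estimate is
needed. The proof gives a smaller error term, valid in total variation. We
also give a short derivation of their criteria for moderate races in abelian
families.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Primes of the form $4n+3$ tend to outnumber those of the form $4n+1$, as
Chebyshev noticed in 1853. Rubinstein and Sarnak~\cite{RS} measured such
biases under the Generalized Riemann Hypothesis and a linear independence
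hypothesis on zeros. They showed that each ordering of the prime counts in $r$
invertible classes modulo $q$ has a logarithmic density, and that this density
tends to $1/r!$ as $q\to\infty$. The speed of convergence was found by
Fiorilli--Martin~\cite{FiM} for $r=2$ and by Lamzouri~\cite{Lam13} for
$r\ge3$.

Ng~\cite{Ng} carried the theory over to number fields. Let $L/\Q$ be a finite
Galois extension with group $G$. For a class function $t\colon G\to\R$, put
\[
\pi(x;t):=\sum_{p\le x,\ p\text{ unramified}}t(\mathrm{Frob}_p).
\]
Let $\bt=(t_1,\dots,t_r)$ be a vector of linearly independent real class
functions of mean zero. The race attached to $\bt$ asks for the logarithmic
density $\delta(\mathcal P_\bt)$ of
\[
\mathcal P_\bt:=\{x\ge2:\pi(x;t_i)<0\text{ for }1\le i\le r\}.
\]
The main example comes from distinct conjugacy classes $C_1,\dots,C_{r+1}$,
with
\[
t_i=t_{C_i,C_{i+1}}:=\frac{|G|}{|C_i|}\mathds 1_{C_i}
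-\frac{|G|}{|C_{i+1}|}\mathds 1_{C_{i+1}}.
\]
The density is then written $\delta^{(r+1)}_{L/\Q}(C_1,\dots,C_{r+1})$.

Races between two classes were studied in families by
Fiorilli--Jouve~\cite{FJ} and Bailleul~\cite{Bail}. For any number of
competitors, Bailleul and Hayani~\cite[Theorem~2.1]{BH} gave an \emph{explicit
formula}, which approximates $\delta(\mathcal P_\bt)$ by a Gaussian integral
and on which their other main results depend. The purpose of this paper is to
give a short proof of that formula, which is recalled as
Theorem~\ref{thm:explicit} below.

We deduce it from a stronger statement. Under the hypotheses of
\S~\ref{subsec:hyp}, the vector
$\bigl(x^{-1/2}(\log x)\,\pi(x;t_i)\bigr)_{i\le r}$ has a limiting logarithmic
distribution $\mu_\bt$. Let $V_\bt$ be the least variance of one of its
coordinates, let $\lambda_\bt$ be the least eigenvalue of its correlation
matrix, and set
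\[
\|\widehat\bt\|_\infty:=\max_{i\le r}\max_{\chi\in\Irr(G)}
|\langle t_i,\chi\rangle|,
\qquad
\eta_\bt:=\frac{\|\widehat\bt\|_\infty^2}{\lambda_\bt V_\bt}.
\]

\begin{thma}
Assume $\mathsf{GRH}$, $\mathsf{AC}$ and $\mathsf{LI}^-$ for $L/\Q$. Let
$\nu_\bt$ be the Gaussian measure with the same mean and covariance as
$\mu_\bt$. For every Borel set $S\subset\R^r$ and every $0<\theta\le1/2$,
\[
|\mu_\bt(S)-\nu_\bt(S)|\ll_r\theta^{-r/2}\,\eta_\bt^{1-\theta}.
\]
\end{thma}

The choice $\theta=1/2$ already contains the explicit formula. When
$\eta_\bt\le e^{-2}$, the choice $\theta=1/\log(1/\eta_\bt)$ gives the bound
$O_r\bigl(\eta_\bt\log^{r/2}(1/\eta_\bt)\bigr)$. The proof has two steps.
\begin{enumerate}
\item \emph{One estimate for all frequencies.} After normalization,
$\widehat\mu_\bt$ is a product of factors $J_0(2\sqrt{y_j})$ in which each
$y_j$ is a small fraction of $\sum_j y_j$. This property does not depend on
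the size of the frequency. Together with Bernoulli's inequality, it gives an
integrable bound for the difference between the product and the Gaussian. By
Fourier inversion, the two densities are uniformly close.
\item \emph{Positivity.} A probability density cannot fall short of the
Gaussian density by more than the Gaussian density itself. The uniform bound
therefore gives a bound in total variation, with no estimate for the tails of
$\mu_\bt$.
\end{enumerate}

The principal application of the explicit formula in~\cite{BH} concerns the
following notions.

\begin{defi}
A family $(L_n)_n$ with Galois groups $(G_n)_n$ is \emph{uniformly
$r$-moderate} if $\delta^{(r)}_{L_n/\Q}\to1/r!$ uniformly over the $r$-tuples
of distinct classes of $G_n$. An increasing family is \emph{pointwise
$r$-moderate} if this convergence holds along every sequence of lifts of any
$r$-tuple of distinct classes of any $G_{n_0}$.
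\end{defi}

For $L/\Q$ abelian, let $d_L$ be the absolute discriminant, $A(\chi)$ the
conductor of $\chi$, and $r(G)$ the number of square roots of $1$ in $G$. Put
\[
\kappa_L:=\frac{r(G)}{\sqrt{\log d_L}},\qquad
u_L(a):=-\frac1{\log d_L}\sum_{\chi\in\Irr(G)}\chi(a)\log A(\chi)
\quad(a\ne1).
\]
We also reprove Theorems~A, B, 2.6 and 2.7 of~\cite{BH}, which can be
combined as follows.

\begin{thmb}[Bailleul--Hayani]
Let $(L_n)_n$ be abelian extensions of $\Q$ satisfying $\mathsf{GRH}$ and
$\mathsf{LI}$, with $d_{L_n}\to\infty$.
\begin{enumerate}
\item The family is uniformly $2$-moderate if and only if $\kappa_{L_n}\to0$.
If $\kappa_{L_n}\to\ell\in(0,\infty]$, then
$\delta^{(2)}_{L_n/\Q}(1,b_n)\to\Phi(\ell/\sqrt2)$ for suitable $b_n\in G_n$,
where $\Phi$ is the standard normal distribution function. In an increasing
family, the $b_n$ may be any lifts of a fixed non-square.
\item Let $r\ge3$, with $|G_n|\ge r$ for large $n$ so that $r$-way races
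exist. The family is uniformly $r$-moderate if and only if
\[
\kappa_{L_n}\to0\quad\text{and}\quad
\max_{a,b\in G_n\setminus\{1\}}|u_{L_n}(a)-u_{L_n}(b)|\to0.
\]
In particular, the criterion is the same for all such $r$.
\item Let $r\ge2$. An increasing family is pointwise $r$-moderate if and only
if $\kappa_{L_n}\to0$.
\end{enumerate}
\end{thmb}

In \S~\ref{sec:statements} we state the hypotheses, the classical input and
the explicit formula, and we compare our method with earlier ones. The whole
proof of Theorem~A and of the explicit formula is in \S~\ref{sec:explicit}.
Theorem~B is deduced in \S~\ref{sec:moderacy}. No result of~\cite{BH} is used.
We do not revisit the further applications in~\cite[\S~7]{BH}.

\section*{Notation}

Below, $t$ and $t'$ are non-zero real class functions on $G$ of mean zero. The
letter $\chi$ denotes an irreducible character of $G$, and $\gamma_\chi$ runs
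over the ordinates of the non-trivial zeros of the Artin $L$-function
$L(s,\chi)$.
\begin{itemize}
\item $\langle f,g\rangle:=|G|^{-1}\sum_{a\in G}f(a)\overline{g(a)}$ and
$r_G(a):=\#\{g\in G:g^2=a\}$.
\item $\delta(\mathcal P):=\lim_{X\to\infty}\frac1{\log X}
\int_2^X\mathds 1_{\mathcal P}(x)\frac{\mathrm dx}{x}$, when the limit exists.
\item $E(t):=-\langle t,r_G\rangle-2\sum_{\chi\ne1}\langle t,\chi\rangle
\operatorname{ord}_{s=1/2}L(s,\chi)$.
\item $V(t):=2\sum_{\chi\ne1}\sum_{\gamma_\chi>0}
|\langle t,\chi\rangle|^2/(\frac14+\gamma_\chi^2)$, and $V(t,t')$ is the
symmetric bilinear form with $V(t,t)=V(t)$.
\item $B(t):=E(t)/\sqrt{V(t)}$ and $\rho(t,t'):=V(t,t')/\sqrt{V(t)V(t')}$.
\item $\Delta(\bt):=(\rho(t_i,t_j))_{i,j\le r}$. Its least eigenvalue is
$\lambda_\bt$, and $V_\bt=\min_iV(t_i)$.
\item $f_\bt$ is the density of the centered Gaussian with covariance matrix
$\Delta(\bt)$.
\item $\|\cdot\|$ is the Euclidean norm on $\R^r$, and $J_0$ is the Bessel
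function of order $0$.
\end{itemize}

\section{Framework and statement of the main theorem}\label{sec:statements}

\subsection{Analytic hypotheses and classical input}\label{subsec:hyp}
The hypotheses are those of~\cite{BH}.
\begin{itemize}
\item $\mathsf{GRH}$: the non-trivial zeros of each $L(s,\chi)$ have real part
$1/2$.
\item $\mathsf{AC}$: the function $L(s,\chi)$ is entire for $\chi\ne1$. This
is known when $G$ is abelian.
\item $\mathsf{LI}^-$: the numbers $\gamma_\chi>0$ with $\chi\ne1$, listed with
multiplicity, are linearly independent over $\Q$.
\item $\mathsf{LI}$ (for abelian $G$): $\mathsf{LI}^-$ holds and no
$L(s,\chi)$ vanishes at $1/2$.
\end{itemize}
Assume the first three. We start from the same point as~\cite{BH}, namely the
product formula of Rubinstein--Sarnak~\cite{RS} and Ng~\cite[Chapter~5]{Ng}
(see also~\cite[\S~3]{FJ}). It states that the limiting distribution $\mu_\bt$
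exists and that, for $\bx\in\R^r$ and $t=\sum_ix_it_i$,
\begin{equation}\label{eq:product}
\int_{\R^r}e^{-i\bx\cdot\mathbf z}\dd\mu_\bt(\mathbf z)
=e^{-iE(t)}\prod_{\chi\ne1}\prod_{\gamma_\chi>0}
J_0\Biggl(\frac{2|\langle t,\chi\rangle|}{\sqrt{\frac14+\gamma_\chi^2}}\Biggr).
\end{equation}
In particular $\mu_\bt$ has mean $(E(t_i))_i$ and covariance matrix
$(V(t_i,t_j))_{i,j}$.\footnote{The value of the mean is taken
from~\cite[Theorem~2.1]{FJ}. It is printed in~\cite[(2.3)]{BH} without the
factor $2$ before the central zeros. This value plays no part in
\S~\ref{sec:explicit}, and the term in question vanishes in
\S~\ref{sec:moderacy}.}

We also use the fact that each $L(s,\chi)$ has infinitely many non-trivial
zeros, with $\sum(\frac14+\gamma_\chi^2)^{-1}<\infty$
\cite[Theorem~5.8]{IK}. Replacing $\chi$ by $\overline\chi$ changes the signs
of the ordinates, and preserves $|\langle t,\chi\rangle|$ because $t$ is real.
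Hence the series $V(t)$ has infinitely many non-zero terms when $t\ne0$. Thus
$V$ is a Euclidean structure on the real class functions of mean zero. The
matrix $\Delta(\bt)$ is the Gram matrix of the independent vectors
$t_i/\sqrt{V(t_i)}$, so $\lambda_\bt>0$.

\subsection{The explicit formula and earlier approaches}

\begin{thm}[Explicit formula, {\cite[Theorem~2.1]{BH}}]\label{thm:explicit}
Assume $\mathsf{GRH}$, $\mathsf{AC}$ and $\mathsf{LI}^-$ for the finite Galois
extension $L/\Q$. If $t_1,\dots,t_r$ are linearly independent real class
functions with $\langle t_i,1\rangle=0$, then $\delta(\mathcal P_\bt)$ exists
and
\begin{multline*}
\delta(\mathcal P_\bt)=\int_{-\infty}^{-B(t_1)}\cdots
\int_{-\infty}^{-B(t_r)}f_\bt(\bx)\dd\bx\\
+O_r\left(\left(\frac{\|\widehat\bt\|_\infty^{4r}}{V_\bt^{2r}}
+\frac{\|\widehat\bt\|_\infty}{\sqrt{V_\bt}}\right)
\left(1+\frac1{\lambda_\bt}+\frac1{\lambda_\bt^r}\right)\right).
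\end{multline*}
\end{thm}

Bailleul and Hayani apply the Berry--Esseen inequality of
Heuberger--Kropf~\cite{HK}. That inequality involves a sum of products of
characteristic functions, indexed by set partitions and divided by
$x_1\cdots x_r$. To control the quotient they estimate mixed derivatives of
order up to $r$, using Fa\`a di Bruno's formula and a family of auxiliary
polynomials, and they finish by induction on $r$. None of this is needed here.

The closest precedent for our method is the work of Lamzouri~\cite{Lam12,Lam13}
on races modulo $q$, which also inverts the Fourier transform directly.
In~\cite[\S\S~2--4]{Lam12} the transform is bounded separately in three ranges,
using counts of zeros and of characters at which a given sum is large, and the
measure is truncated by a large deviation estimate.
Lemma~\ref{lem:product} replaces the first of these steps, and
inequality~\eqref{eq:scheffe} replaces the second.

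Other Gaussian approximations for races use smooth test functions, with
Stein's method in~\cite{HL} and Lindeberg's method in~\cite{FHL}. One could
also obtain Theorem~\ref{thm:explicit} from the Berry--Esseen theorem for
convex sets of Bentkus~\cite{Ben} and Rai\v c~\cite{Rai}, but this moves the
work into a much harder theorem. The local limit theorem of
Bobkov--G\"otze~\cite{BG} is stated in terms of the maxima of the densities of
the summands, and the summands behind~\eqref{eq:product} have no bounded
density.

\begin{rk}
In the August 2025 version of~\cite{BH}, the last step of the proof of the
explicit formula treats
\[
\int_{[0,1]^r}\int_{\R^r}\bigl(\|\bx\|^2+\|\bx\|^{2r}\bigr)
e^{-(s_1^2x_1^2+\dots+s_r^2x_r^2)/2}\dd\bx\dd\mathbf s
\]
as finite. This integral diverges: for $r=1$ the inner integral is
$2\sqrt{2\pi}\,s_1^{-3}$. The proof below shows that the stated error term is
nevertheless correct.
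\end{rk}

\section{Explicit formulas for logarithmic densities}\label{sec:explicit}

The individual devices used in this section are classical. The decay bound in
Lemma~\ref{lem:bessel} is a weak form of $|J_0(x)|\le(1+x^2)^{-1/4}$, a
limiting case of an inequality of A.~Martin for Legendre
polynomials~\cite{Mar}. Exchanging factors one at a time is Lindeberg's idea.
Bounding such products by convexity is familiar from the study of sections of
$\ell_p$-balls~\cite{Kol}. The one-sided expression for total variation is
Scheff\'e's~\cite{Sch}.

\subsection{Preliminary results}
We need three standard facts~\cite{Wat}, valid for $x>0$:
\[
J_0(x)=1-\frac{x^2}4+O(x^4),\qquad |J_0(x)|<1,\qquad J_0(x)\ll x^{-1/2}.
\]
The second follows from $J_0(x)=\frac1\pi\int_0^\pi\cos(x\cos v)\dd v$. Write
$J(y):=J_0(2\sqrt y)$.

\begin{lem}\label{lem:bessel}
There is an absolute constant $c>0$ such that, for all $y\ge0$,
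\[
|J(y)-e^{-y}|\ll y^2\qquad\text{and}\qquad
h(y):=\max\bigl(|J(y)|,e^{-y}\bigr)\le(1+y)^{-c}.
\]
\end{lem}

\begin{proof}
Both $J(y)$ and $e^{-y}$ equal $1-y+O(y^2)$, which gives the first bound. The
function $-\log h(y)/\log(1+y)$ is continuous and positive on $(0,\infty)$. It
tends to $1$ at $0$, and its lower limit at infinity is at least $1/4$. Its
infimum $c$ is therefore positive.
\end{proof}

The next lemma places no restriction on the size of $s$.

\begin{lem}\label{lem:product}
Let $N\ge1$ and $0<\ve\le1/N$. Let $y_1,y_2,\ldots\ge0$ have finite sum $s$,
and suppose that $y_j\le\ve s$ for all $j$. Then, with an absolute implied
constant,
\[
\Bigl|\prod_jJ(y_j)-e^{-s}\Bigr|\ll\ve s^2\Bigl(1+\frac sN\Bigr)^{-c(N-1)}.
\]
\end{lem}

\begin{proof}
We may assume $s>0$. The numbers $\alpha_k:=Ny_k/s$ lie in $[0,1]$ and have
sum $N$. Bernoulli's inequality gives $(1+s/N)^{\alpha_k}\le1+y_k$. Hence, for
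every $j$,
\[
\prod_{k\ne j}h(y_k)\le\prod_{k\ne j}\Bigl(1+\frac sN\Bigr)^{-c\alpha_k}
\le\Bigl(1+\frac sN\Bigr)^{-c(N-1)}.
\]
Insert this in the telescoping identity
\[
\prod_jJ(y_j)-e^{-s}=\sum_j\bigl(J(y_j)-e^{-y_j}\bigr)
\prod_{k<j}J(y_k)\prod_{k>j}e^{-y_k},
\]
where all products converge because $s<\infty$. The lemma follows, since
$\sum_j|J(y_j)-e^{-y_j}|\ll\sum_jy_j^2\le\ve s^2$.
\end{proof}

\subsection{General explicit formula}

\begin{proof}[Proof of Theorem~A]
Put $N:=1+(r+2)/c$ and $\ve:=8r\eta_\bt$. If $\ve>1/N$, the claimed bound is
$\gg_r1$ and there is nothing to prove. So assume $\ve\le1/N$.

Let $X$ have law $\mu_\bt$, write $\Delta=\Delta(\bt)$, and set
\[
Y:=\biggl(\frac{X_i-E(t_i)}{\sqrt{V(t_i)}}\biggr)_{i\le r},\qquad
W:=\Delta^{-1/2}Y.
\]
The affine bijection $X\mapsto W$ carries $\nu_\bt$ to the standard Gaussian
measure, whose density we denote by $\phi$. It is therefore enough to compare
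the law of $W$ with that measure.

Given $\xi\in\R^r$, put $\bx:=\Delta^{-1/2}\xi$ and
$t:=\sum_ix_it_i/\sqrt{V(t_i)}$. Since $\xi\cdot W=\bx\cdot Y$,
formula~\eqref{eq:product} gives $\mathbb E\,e^{-i\xi\cdot W}=\prod_jJ(y_j)$,
where $(y_j)_j$ lists the numbers
$|\langle t,\chi\rangle|^2/(\frac14+\gamma_\chi^2)$ for $\chi\ne1$ and
$\gamma_\chi>0$. Their sum is
\[
s=\tfrac12V(t)=\tfrac12\bx^T\Delta\bx=\tfrac12\|\xi\|^2.
\]
By the Cauchy--Schwarz inequality and the bound
$\|\bx\|^2\le\|\xi\|^2/\lambda_\bt$,
\[
y_j\le4\max_\chi|\langle t,\chi\rangle|^2
\le\frac{4r\|\widehat\bt\|_\infty^2}{V_\bt}\|\bx\|^2
\le4r\eta_\bt\|\xi\|^2=\ve s.
\]
As $c(N-1)=r+2$, Lemma~\ref{lem:product} yields
\[
\bigl|\mathbb E\,e^{-i\xi\cdot W}-e^{-\|\xi\|^2/2}\bigr|
\ll_r\frac{\eta_\bt}{(1+\|\xi\|^2)^r}\qquad\text{for all }\xi\in\R^r.
\]
The right-hand side is integrable over $\R^r$. By Fourier inversion, $W$ has a
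density $p$, and $M:=\sup|p-\phi|\ll_r\eta_\bt$.

Since $p$ and $\phi$ both have integral $1$, the positive parts $(p-\phi)_+$
and $(\phi-p)_+$ have the same integral. Since $p\ge0$, we have
$(\phi-p)_+\le\min(M,\phi)\le M^{1-\theta}\phi^\theta$. Thus, for every Borel
set $S$,
\begin{equation}\label{eq:scheffe}
\Bigl|\int_S(p-\phi)\Bigr|\le\int_{\R^r}(\phi-p)_+
\le M^{1-\theta}\int_{\R^r}\phi^\theta
\le\Bigl(\frac{2\pi}\theta\Bigr)^{r/2}M^{1-\theta}.
\end{equation}
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
For a single function $t\ne0$, the product~\eqref{eq:product} has infinitely
many non-constant factors. Keeping three of them gives
$\widehat\mu_t(x)\ll_{L,t}|x|^{-3/2}$, so $\mu_t$ has a density. Applied to each
$t_i$, this shows that the boundary of $S=(-\infty,0)^r$ is $\mu_\bt$-null. By
the portmanteau theorem, $\delta(\mathcal P_\bt)$ exists and equals
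$\mu_\bt(S)$.

The Gaussian integral in the statement is $\nu_\bt(S)$. Theorem~A with
$\theta=1/2$ gives
\[
|\mu_\bt(S)-\nu_\bt(S)|\ll_r
\frac{\|\widehat\bt\|_\infty}{\sqrt{\lambda_\bt V_\bt}}
\le\frac{\|\widehat\bt\|_\infty}{\sqrt{V_\bt}}
\Bigl(1+\frac1{\lambda_\bt}\Bigr).\qedhere
\]
\end{proof}

\section{Moderacy of abelian families}\label{sec:moderacy}

We follow the plan of~\cite[\S\S~3, 5, 6]{BH}, where the assertions of
Lemma~\ref{lem:u} appear in a slightly different form, and shorten it in three
places. A count of Dirichlet characters replaces the appeal to Leshin's
theorem on root discriminants. A sum over a coset replaces the comparison of
ramification groups in a tower. The necessity of the uniform criterion is read
off from the angles of a triangle.

\subsection{Artin conductors}
Let $L\ne\Q$ be abelian and satisfy $\mathsf{GRH}$ and $\mathsf{LI}$. The
characters of $G$ correspond to distinct primitive Dirichlet characters, of
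conductors $A(\chi)$. If $G_i(p)$ denotes the $i$-th ramification group at
$p$, then~\cite[Chapter~VI]{Ser}
\begin{equation}\label{eq:conductor}
\log A(\chi)=\sum_p\sum_{\substack{i\ge0\\ \chi|_{G_i(p)}\ne1}}
\frac{\log p}{[G_0(p):G_i(p)]},\qquad\sum_\chi\log A(\chi)=\log d_L.
\end{equation}
We also use the following standard consequence of $\mathsf{GRH}$
(see~\cite[\S~3]{FiM}), where the sum is over ordinates of both signs:
\begin{equation}\label{eq:zeros}
w(\chi):=\sum_{\gamma_\chi}\frac1{\frac14+\gamma_\chi^2}
=\log A(\chi)+O(\log\log A(\chi))\qquad(\chi\ne1).
\end{equation}

\begin{lem}\label{lem:u}
The following hold.
\begin{enumerate}
\item[(i)] We have $u_L\ge0$ and $\sum_{a\ne1}u_L(a)=1$.
\item[(ii)] As $d_L\to\infty$, we have $|G|=o(\log d_L)$ and, uniformly for
$a\ne b$,
\[
V(t_{a,b})=2\bigl(1+u_L(ab^{-1})+o(1)\bigr)\log d_L.
\]
\item[(iii)] Fix an abelian field $K$. As $d_L\to\infty$ with $L\supset K$, we
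have $u_L(b)\to0$ uniformly over the $b\in G$ with $b|_K\ne1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For a subgroup $H$ and $a\ne1$, orthogonality gives
\[
-\sum_{\chi|_H\ne1}\chi(a)=\sum_{\chi|_H=1}\chi(a)=[G:H]\,\mathds 1_H(a)\ge0.
\]
So $u_L(a)\ge0$ by the first formula in~\eqref{eq:conductor}. The second
formula gives the value of the sum, because $A(1)=1$ and
$\sum_{a\ne1}\chi(a)=-1$ for $\chi\ne1$.

(ii) Fix $\ve>0$. By~\eqref{eq:zeros}, we have
$1+|w(\chi)-\log A(\chi)|\le\ve\log A(\chi)$ unless $A(\chi)$ is bounded in
terms of $\ve$. There are $O_\ve(1)$ such primitive characters, so
\[
\sum_{\chi\ne1}\bigl(1+|w(\chi)-\log A(\chi)|\bigr)\le\ve\log d_L+O_\ve(1).
\]
The left-hand side is thus $o(\log d_L)$. Both claims follow, since pairing
$\chi$ with $\overline\chi$ gives
$V(t_{a,b})=\sum_{\chi\ne1}\bigl(2-2\operatorname{Re}\chi(ab^{-1})\bigr)w(\chi)$.

(iii) Let $H=\Gal(L/K)$. Summing over the coset $bH$ retains only the
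characters of $G/H$. By (i) and (ii),
\[
u_L(b)\le\sum_{g\in H}u_L(bg)=\frac{|H|\log d_K}{\log d_L}\,u_K(b|_K)
\le\frac{|G|\log d_K}{\log d_L}=o(1).\qedhere
\]
\end{proof}

\subsection{Pointwise and uniform moderacy}

\begin{proof}[Proof of Theorem~B]
We omit the index $n$ where no confusion can arise. For races between elements
of $G$ we have $\|\widehat\bt\|_\infty\le2$, and $V_\bt\to\infty$ by
Lemma~\ref{lem:u}. The error in Theorem~\ref{thm:explicit} is therefore $o(1)$
whenever $\lambda_\bt\gg1$. Moreover $E(t_{a,b})=r_G(b)-r_G(a)$, and $r_G$
equals $r(G)$ on squares and $0$ elsewhere. Hence $B(t_{a,b})\ll\kappa_L$.

\emph{Two-way races.} Here $\lambda_\bt=1$, so
$\delta^{(2)}(a,b)=\Phi(-B(t_{a,b}))+o(1)$ uniformly. This tends to $1/2$ if
$\kappa_L\to0$. Suppose instead that $\kappa_L\to\ell>0$. The subgroup of
squares has index $r(G)\to\infty$, so eventually there are at least $|G|/2$
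non-squares. By Lemma~\ref{lem:u}(i), one of them satisfies
$u_L(b)\le2/|G|=o(1)$. In an increasing family, the lifts of a fixed
non-square are non-squares, and they satisfy $u_L(b)=o(1)$ by
Lemma~\ref{lem:u}(iii). For either choice,
\[
-B(t_{1,b})=\frac{\kappa_L}{\sqrt{2+o(1)}}\longrightarrow\frac\ell{\sqrt2}.
\]
Applying this to subsequences shows that uniform $2$-moderacy forces
$\kappa_L\to0$. This proves~(1).

\emph{Sufficiency in (2) and (3).} Put $e_a:=|G|\mathds 1_{\{a\}}-1$, so that
$t_{a,b}=e_a-e_b$. We regard the $e_a$ as points of the Euclidean space
defined by $V$. Consider a sequence of tuples $(a_1,\dots,a_r)$ of distinct
elements, arbitrary in case~(2) and lifting a fixed tuple in case~(3). The
numbers $u_L(a_ia_j^{-1})$ with $i\ne j$ differ from one another by $o(1)$, by
hypothesis in case~(2) and by Lemma~\ref{lem:u}(iii) in case~(3).

By Lemma~\ref{lem:u}(ii), the mutual distances of the $e_{a_i}$ are then
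asymptotically equal. By polarization,
$\Delta(t_{a_1,a_2},\dots,t_{a_{r-1},a_r})$ tends to the covariance matrix of
$\bigl((Z_i-Z_{i+1})/\sqrt2\bigr)_{i<r}$, where the $Z_i$ are independent
standard Gaussians. This matrix is positive-definite, and
$B(t_{a_i,a_{i+1}})\to0$. Theorem~\ref{thm:explicit} and dominated convergence
give
\[
\delta^{(r)}(a_1,\dots,a_r)\longrightarrow\mathbb P(Z_1<\dots<Z_r)=\frac1{r!}.
\]

\emph{Necessity in (3).} Ties have logarithmic density zero, because each
$\mu_{t_{a,b}}$ has a density. Therefore, for $2\le k\le r$,
\begin{equation}\label{eq:orderings}
\delta^{(k)}(a_1,\dots,a_k)=\sum_\sigma
\delta^{(r)}(a_{\sigma(1)},\dots,a_{\sigma(r)}),
\end{equation}
where the sum is over the $r!/k!$ orderings that keep $a_1,\dots,a_k$ in
order. Suppose that $\kappa_L\to\ell>0$ along a subsequence. Some $G_{n_0}$
then has at least $r$ elements and contains a non-square $b$. Complete $(1,b)$
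to an $r$-tuple of distinct elements and lift it, lifting $1$ to $1$.
By~\eqref{eq:orderings}, pointwise $r$-moderacy would give
$\delta^{(2)}(1,b_n)\to1/2$, contrary to~(1).

\emph{Necessity in (2).} By~\eqref{eq:orderings}, a uniformly $r$-moderate
family is uniformly $2$-moderate and $3$-moderate. In particular
$\kappa_L\to0$. Take any sequence of pairs $a\ne b$ in $G\setminus\{1\}$, and
consider the triangle with vertices $e_1,e_a,e_b$. After division by
$2\log d_L$, the squares of its sides are
\[
1+u_L(a)+o(1),\qquad1+u_L(b)+o(1),\qquad1+u_L(ab^{-1})+o(1).
\]
The ratio of two sides is at most $\sqrt2+o(1)$. Since $\sqrt2<2$, the angles
stay away from $0$ and $\pi$.

Let $(x,y,z)$ be an ordering of $1,a,b$, and let $\omega$ be the angle at
$e_y$. Then $\rho(t_{x,y},t_{y,z})=-\cos\omega$ and
$\lambda_\bt=1-|\cos\omega|\gg1$. By Sheppard's classical formula, a centered
Gaussian pair with correlation $\rho$ lies in the negative quadrant with
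probability $\frac14+\frac1{2\pi}\arcsin\rho$. Thus
Theorem~\ref{thm:explicit} gives
\[
\delta^{(3)}(x,y,z)=\frac\omega{2\pi}+o(1)
\]
(compare~\cite{LM} and~\cite[Corollary~2.2]{BH}). By $3$-moderacy, all three
angles tend to $\pi/3$. The sides are therefore asymptotically equal, and
$u_L(a)-u_L(b)\to0$.
\end{proof}

\end{document}
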